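\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setenumerate[1]{label={\textnormal{(\roman*)}}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\dom}{\mathcal D}
\newcommand{\dmin}{\mathcal D_{\mathrm{min}}}
\newcommand{\cb}{C_{\mathrm b}}
\newcommand{\eins}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mosco convergence of gradient forms by duality]{Mosco convergence of superposed gradient forms:\\ a short proof by duality}
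\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M.~Grothaus and S.~Wittmann gives Mosco convergence of superposed gradient-type Dirichlet forms on $S\times\R^d$, with $S$ Polish, when both the conditional and the mixing measures vary and no log-concavity is available. Its proof rests on a finite element scheme and on a modified version of the theorem of Mosco-Kuwae-Shioya. This article proves the theorem under the same assumptions without either tool. We test the weak limit of functions and their gradients against the orthogonal complement of the graph of the limiting gradient. One mollification and one inequality with three terms show that the result is zero. The convergence criterion for gradient forms on Fr\'echet spaces follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mosco convergence of gradient forms}

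U.~Mosco \cite{mosco} characterised the strong convergence of symmetric semigroups by two conditions on their quadratic forms, and K.~Kuwae and T.~Shioya \cite{KS} carried this over to varying Hilbert spaces. Their framework is suited to scaling limits of reversible diffusions, where one has weakly converging invariant measures $\mu_N\to\mu$ and forms
\[
\E^N(u,u)=\int|\nabla u|^2\de\mu_N .
\]
The second condition (M2) asks for recovery sequences, and these are supplied by smooth functions. The difficulty lies in the first condition (M1): a weak limit of functions with bounded energy has to belong to the domain of the limiting form, and the energy must not increase in the limit.

For log-concave measures the problem was settled by L.~Ambrosio, G.~Savar\'e and L.~Zambotti \cite{ASZ}. Criteria of other kinds are due to A.~V.~Kolesnikov \cite{Kol05,Kol06} and O.~V.~Pugachev \cite{Pug}; see \cite{Toe} for a recent account of the former, and \cite{GOS} for Gaussian measures with varying metrics. Motivated by the skew stochastic heat equation of S.~K.~Bounebache and L.~Zambotti \cite{BZ}, M.~Grothaus and S.~Wittmann \cite[Theorem 3.11]{GW} found a criterion on $S\times\R^d$ which admits discontinuous conditional densities and mutually singular mixing measures on $S$. It is the basis of the scaling limit for interface models in \cite{GW2}. We give a short proof of this criterion, which is Theorem~\ref{thm:main} below.

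\subsection{Finite elements and duality}

The proof in \cite{GW}, see also \cite{Wit}, approximates a function by combinations of tent functions on the Coxeter-Freudenthal-Kuhn triangulation. The coefficients are functions on $S$. Their weak limits are extracted by diagonal arguments, and the limiting finite element functions are identified both in $L^2$ and in the form domains. To keep the coefficients bounded, (M1) is first reduced to resolvents of bounded functions.

We never pass to the limit in the smoothed functions. Let $\Gamma$ be the $L^2$-closure of the pairs $(\phi,\nabla\phi)$ formed from test functions. The weak limit of $(u_N,\nabla u_N)$ lies in $\Gamma$ as soon as it is orthogonal to each $F\in\Gamma^\perp$. Let $A_N$ send a function to its mollification and the gradient of that mollification. Then $A_\infty^*F=0$. Moreover, the assumption of \cite{GW} on the mixing measures, as it stands, gives $\|A_N^*\psi\|\to\|A_\infty^*\psi\|$ for test fields $\psi$. These two observations replace the analysis of the coefficients, and a truncation replaces the resolvents.

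Several ingredients are borrowed. The plan of smoothing in the Euclidean variable comes from \cite{GW}, and our Lemma~\ref{lem:est} is a convolution analogue of \cite[Lemma 2.3]{GW}. Mollification under a Muckenhoupt-type bound is classical, see e.g.\ \cite{Kil}. Treating a Sobolev space as a closed space of pairs, to be tested against its orthogonal complement, is familiar from the work of V.~V.~Zhikov \cite{Zh98,Zh00}. What we add is the use of the adjoints $A_N^*$ to handle the varying mixing measures. No result of \cite{GW} enters our proof.

\subsection{Outline}

Section~\ref{sec:moll} turns the lattice quantities of \cite{GW} into bounds for a convolution and derives two estimates for a fixed measure. Section~\ref{sec:main} recalls the terminology, states the assumptions and proves the theorem. Section~\ref{sec:appl} treats Fr\'echet spaces. In summary:
\begin{itemize}
\item Theorem~\ref{thm:main} is \cite[Theorem 3.11]{GW}, together with an identification of the weak limit of the gradients. Its proof comes down to the inequality \eqref{eqn:key}.
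\item The assumptions on the densities enter only through the two bounds \eqref{eqn:mollcond}, which involve a single mollifier.
\item Corollary~\ref{cor:frechet} contains both cases of \cite[Theorem 4.2]{GW}.
\end{itemize}

\section{Mollifiers}\label{sec:moll}

Throughout, $d\in\N$. We fix an even function $\zeta\in C_{\mathrm c}^\infty(\R^d)$ with $\zeta\geq0$, integral $1$ and support in the unit ball. For $k\in\N$ we set
\[
\zeta_k(x):=k^d\zeta(kx),\qquad t_k(x):=\max(k-|x|,0).
\]
For a measure $\sigma$, the scalar product and norm of $L^2(\sigma)$ are written $\langle\cdot,\cdot\rangle_\sigma$ and $\|\cdot\|_\sigma$, also for vector-valued functions.

\subsection{Lattice averages and convolution}

We recall the quantities in which the assumptions of \cite{GW} are expressed. A measurable function $\varphi:\R^d\to[0,1]$ is \textbf{primal} if it is supported in $[-2,2]^d$, has integral $1$, and its translates by $\Z^d$ sum to $1$. For $r>0$ and $\alpha\in r\Z^d$ put $\varphi_r^\alpha(x):=\varphi((x-\alpha)/r)$. For primal $\varphi,\eta$ and integrable $g\geq0$ let
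\begin{align*}
I_r^{\varphi,\eta}(g)(x)&:=r^{-d}\sum_{\alpha\in r\Z^d}\varphi_r^\alpha(x)\int_{\R^d} g(y)\,\eta_r^\alpha(y)\de y,\\
R_r^{\varphi,\eta}(g)(x)&:=r^{-d}\sum_{\alpha\in r\Z^d}\varphi_r^\alpha(x)\int_{\R^d}|g(x)-g(y)|\,\eta_r^\alpha(y)\de y .
\end{align*}
Let $m=\varrho\de x$ be a probability measure on $\R^d$ and let $\kappa:\R^d\to[0,1]$ be measurable. Then $C_r^\kappa(m),\delta_r^\kappa(m)\in[0,\infty]$ are the smallest constants such that
\begin{equation}\label{eqn:Cdelta}
\begin{aligned}
\Big|\int f\,I_r^{\varphi,\eta}(\kappa\varrho)\de x\Big|&\leq C_r^\kappa(m)\,\|f\|_{L^1(m)},\\
\Big|\int f\,R_r^{\varphi,\eta}(\kappa\varrho)\de x\Big|&\leq \delta_r^\kappa(m)\,\|f\|_{L^2(m)}
\end{aligned}
\end{equation}
for all primal $\varphi,\eta$ and all bounded measurable $f$. They are infinite if no such constant exists.

\begin{lem}\label{lem:lattice}
Let $g:=\kappa\varrho$ and $c:=3^d\sup\zeta$. Whenever the respective constant is finite,
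\[
\zeta_k*g\leq c\,C_{1/k}^\kappa(m)\,\varrho\quad\text{a.e.},\qquad
\|\zeta_k*g-g\|_{L^1(\de x)}\leq c\,\delta_{1/k}^\kappa(m).
\]
\end{lem}

\begin{proof}
Take $r=1/k$ and the primal functions $\varphi=\eins_{[0,1)^d}$ and $\eta=3^{-d}\eins_{[-1,2)^d}$. If $x\in\alpha+[0,r)^d$, the ball of radius $r$ around $x$ lies in $\alpha+[-r,2r)^d$. Hence $\zeta_k(x-y)\leq c\,r^{-d}\eta_r^\alpha(y)$ for all $y$, and so
\[
\zeta_k*g\leq c\,I_r^{\varphi,\eta}(g),\qquad |\zeta_k*g-g|\leq c\,R_r^{\varphi,\eta}(g).
\]
Now use indicator functions in the first line of \eqref{eqn:Cdelta} and $f=1$ in the second.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} and energy estimates}\label{sec:est}

Let $S$ be a Polish space and $E:=S\times\R^d$. Gradients and convolutions on $E$ act on the variable $x\in\R^d$ only, and we write
\[
Du:=(u,\nabla u).
\]
Let $\mathcal L$ be the space of bounded Borel functions $u$ on $E$ such that $u(s,\cdot)$ is Lipschitz for every $s$. The space of test functions $\C:=\cb(S)\otimes C_{\mathrm c}^1(\R^d)\subset\mathcal L$ is the linear span of the products $f(s)h(x)$ with $f\in\cb(S)$ and $h\in C^1_{\mathrm c}(\R^d)$. For each test field $\phi\in\C^{1+d}$ we fix a number $L=L(\phi)$ such that $|\phi|\leq L$, and such that every $\phi(s,\cdot)$ is $L$-Lipschitz and vanishes for $|x|>L$.

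In the next lemma $\nu$ is a probability measure on $S$, $\lambda:=\nu\otimes\de x$, and $\mu=\varrho\lambda$ is a probability measure on $E$. Further, $\kappa:E\to[0,1]$ is measurable and $g:=\kappa\varrho$.

\begin{lem}\label{lem:est}
Let $k\in\N$, $C\geq1$ and $\varepsilon\geq0$ satisfy $\zeta_k*g\leq C\varrho$ $\lambda$-a.e.\ and $\|\zeta_k*g-g\|_{L^1(\lambda)}\leq\varepsilon$. Let $u\in\mathcal L$ with $(1+\|Du\|_\mu^2)^{1/2}\leq M$, and put $v:=\max(-t_k,\min(u,t_k))$. Then:
\begin{enumerate}
\item $\|\zeta_k*Dv\|_{\kappa\mu}\leq\sqrt C\,M$.
\item For $\phi\in\C^{1+d}$ with $L=L(\phi)<k$,
\[
\big|\langle Du-\zeta_k*Dv,\phi\rangle_{\kappa\mu}\big|\leq LM\Big(\frac{2M}{k-L}+\frac Ck+\sqrt{C\varepsilon}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $|v|\leq|u|$ and $|\nabla v|\leq\max(|\nabla u|,1)$ a.e., so $\|Dv\|_\mu\leq M$. By Jensen's inequality and the evenness of $\zeta_k$,
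\[
\int|\zeta_k*Dv|^2g\de\lambda\leq\int|Dv|^2\,(\zeta_k*g)\de\lambda\leq CM^2,
\]
which is (i).

For (ii), note that $Dv=Du$ a.e.\ on the set where $|x|\leq L$ and $|u|<k-L$. The inequalities of Cauchy-Schwarz and Chebyshev give
\[
|\langle Du-Dv,\phi\rangle_{\kappa\mu}|\leq 2ML\,\mu(|u|\geq k-L)^{1/2}\leq\frac{2LM^2}{k-L}.
\]
In the remaining term we move the convolution to the other factor:
\begin{align*}
|\langle Dv-\zeta_k*Dv,\phi\rangle_{\kappa\mu}|
&=\Big|\int Dv\cdot\big(\phi g-\zeta_k*(\phi g)\big)\de\lambda\Big|\\
&\leq\int|Dv|\,\Big(\frac Lk\,\zeta_k*g+L\,|g-\zeta_k*g|\Big)\de\lambda .
\end{align*}
Here we inserted $\phi\,(\zeta_k*g)$ and used that $\phi$ is $L$-Lipschitz in $x$. The first summand contributes at most $LCM/k$. Since $|g-\zeta_k*g|\leq C\varrho$, the Cauchy-Schwarz inequality for the measure $|g-\zeta_k*g|\,\lambda$ bounds the second by $LM\sqrt{C\varepsilon}$.
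\end{proof}

\section{Preliminaries on Mosco convergence and the main result}\label{sec:main}

\subsection{Basic terminology}\label{sec:term}

In this subsection $E$ is any Polish space. Let $\mu_N$, $N\in\N$, be probability measures on $E$ converging weakly to $\mu=\mu_\infty$, with $\supp\mu_N\subseteq\supp\mu$. Then $L^2(\mu_N)$ converges to $L^2(\mu)$ in the sense of \cite{KS}. We write $\overline\N:=\N\cup\{\infty\}$.

A sequence $u_N\in L^2(\mu_N)$ converges \textbf{strongly} to $u\in L^2(\mu)$ if there are $\phi_j\in\cb(E)$ with $\|\phi_j-u\|_\mu\to0$ and $\lim_j\limsup_N\|u_N-\phi_j\|_{\mu_N}=0$. It converges \textbf{weakly}, written $u_N\rightharpoonup u$, if $\langle u_N,v_N\rangle_{\mu_N}\to\langle u,v\rangle_\mu$ whenever $v_N\to v$ strongly. Weakly convergent sequences are bounded \cite[Lemma 2.3]{KS}. So $u_N\rightharpoonup u$ is equivalent to
\[
\sup_N\|u_N\|_{\mu_N}<\infty\qquad\text{and}\qquad\langle u_N,\phi\rangle_{\mu_N}\to\langle u,\phi\rangle_\mu\quad\text{for }\phi\in\cb(E).
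\]
We use this description also for functions with values in a separable Hilbert space $H$, with $\cb(E;H)$ in place of $\cb(E)$.

Let $\E^N$ and $\E$ be closed symmetric forms on $L^2(\mu_N)$ and $L^2(\mu)$. We write $\E(u):=\E(u,u)$, with the value $\infty$ outside the domain $\dom(\E)$, and likewise for $\E^N$. The forms converge \textbf{in the sense of Mosco} if:
\begin{enumerate}[label=(M\arabic*)]
\item $u_N\rightharpoonup u$ implies $\E(u)\leq\liminf_N\E^N(u_N)$.
\item Each $u\in\dom(\E)$ is the strong limit of a sequence with $\E^N(u_N)\to\E(u)$.
\end{enumerate}
The following two facts are standard, cf.\ \cite{KS,Kol05}. We include the proofs.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A bounded sequence $G_N\in L^2(\mu_N;H)$ has a weakly convergent subsequence. If $G_N\rightharpoonup G$, then $\|G\|_\mu\leq\liminf_N\|G_N\|_{\mu_N}$.
\item If $\E^N(\phi)\to\E(\phi)$ for all $\phi$ in a core of $\E$ consisting of bounded continuous functions, then \textnormal{(M2)} holds.
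\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\phi\in\cb(E;H)$ we have $|\langle G_N,\phi\rangle_{\mu_N}|\leq\|G_N\|_{\mu_N}\|\phi\|_{\mu_N}$ and $\|\phi\|_{\mu_N}\to\|\phi\|_\mu$. Choose a subsequence along which $\langle G_N,\phi\rangle_{\mu_N}$ converges for countably many $\phi$ that are dense in $L^2(\mu;H)$. By the estimate it converges for all $\phi\in\cb(E;H)$, and Riesz's theorem provides $G$. The same estimate gives the bound on $\|G\|_\mu$.

(ii) Let $\phi_j$ from the core tend to $u$ in the form norm. Choose $N_1<N_2<\dots$ such that, for $N\geq N_j$ and $i\leq j$,
\[
|\E^N(\phi_j)-\E(\phi_j)|\leq 1/j,\qquad\|\phi_j-\phi_i\|_{\mu_N}\leq\|\phi_j-\phi_i\|_\mu+1/j .
\]
Then $u_N:=\phi_j$ for $N_j\leq N<N_{j+1}$ is as required.
\end{proof}

\subsection{Convergence of superposed standard gradient forms}

Let again $E=S\times\R^d$, with $\mu_N\to\mu$ as in Section~\ref{sec:term}. For $N\in\overline\N$ we disintegrate
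\[
\de\mu_N(s,x)=\de m_s^N(x)\de\nu_N(s),
\]
where $\nu_N$ is the marginal on $S$, and put $\lambda_N:=\nu_N\otimes\de x$. The first assumption is Hamza's condition.

\begin{cond}[{\cite[Condition 3.6]{GW}}]\label{cond:hamza}
For $N\in\overline\N$ and $\nu_N$-a.e.\ $s$, the measure $m_s^N$ has a Lebesgue density $\varrho_N(s,\cdot)$. It is carried by the largest open set $U_s^N$ on which $1/\varrho_N(s,\cdot)$ is locally integrable.
\end{cond}

We take $\varrho_N$ jointly measurable, so that $\mu_N=\varrho_N\lambda_N$. For continuous $\kappa:E\to[0,1]$ consider the form
\[
\E^{N,\kappa}(u,v):=\langle\nabla u,\nabla v\rangle_{\kappa\mu_N},\qquad u,v\in\mathcal L\text{ with }\nabla u,\nabla v\in L^2(\kappa\mu_N).
\]
It is well defined and closable on $L^2(\kappa\mu_N)$ by the usual argument, cf.\ \cite{AR}. Indeed, let $Du_j\to(0,G)$ in $L^2(\kappa\mu_N)$. Along a subsequence this holds in $L^2(\kappa(s,\cdot)m_s^N)$ for a.e.\ $s$. By Cauchy-Schwarz it then holds in $L^1_{\mathrm{loc}}$ of the open set $U_s^N\cap\{\kappa(s,\cdot)>0\}$, so $G(s,\cdot)=0$ a.e.\ on that set.

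We keep the symbols $\E^{N,\kappa}$, $\nabla$ and $D$ for the closures, and abbreviate $\E^N:=\E^{N,1}$ and $\E:=\E^\infty$. The closure of $\C$ in $\dom(\E^{\infty,\kappa})$ is denoted by $\dmin(\E^{\infty,\kappa})$. Thus
\[
\Gamma_\kappa:=\{Du\mid u\in\dmin(\E^{\infty,\kappa})\}
\]
is the closure of $D\C$ in $L^2(\kappa\mu;\R^{1+d})$.

\begin{cond}[{\cite[Condition 3.8]{GW}}]\label{cond:main}\leavevmode
\begin{enumerate}
\item For every $h\in\cb(E)$,
\[
\lim_{N\to\infty}\int_S\Big|\int_{\R^d}h(s,\cdot)\de m_s^N\Big|^2\de\nu_N(s)=\int_S\Big|\int_{\R^d}h(s,\cdot)\de m_s^\infty\Big|^2\de\nu_\infty(s).
\]
\item There is an at most countable set $\U$ of continuous functions $E\to[0,1]$ such that each $\kappa\in\U$ satisfies
\begin{equation}\label{eqn:latticecond}
\begin{aligned}
\limsup_{k\to\infty}\,\sup_{N\in\N}\big\|C_{1/k}^{\kappa(s,\cdot)}(m_s^N)\big\|_{L^\infty(\nu_N)}&<\infty,\\
\lim_{k\to\infty}\,\sup_{N\in\N}\big\|\delta_{1/k}^{\kappa(s,\cdot)}(m_s^N)\big\|_{L^2(\nu_N)}&=0 .
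\end{aligned}
\end{equation}
Moreover, $\sup_{\kappa\in\U}\kappa=1$ holds $\mu$-a.e., and
\begin{equation}\label{eqn:domain}
\dmin(\E)=\Big\{u\in L^2(\mu)\,\Big|\,u\in\bigcap_{\kappa\in\U}\dmin(\E^{\infty,\kappa}),\ \sup_{\kappa\in\U}\E^{\infty,\kappa}(u)<\infty\Big\}.
\end{equation}
\end{enumerate}
\end{cond}

By Lemma~\ref{lem:lattice} and \eqref{eqn:latticecond}, for each $\kappa\in\U$ there are $C\geq1$, $k_0\in\N$ and numbers $\varepsilon_k\to0$ such that
\begin{equation}\label{eqn:mollcond}
\zeta_k*(\kappa\varrho_N)\leq C\varrho_N\quad\lambda_N\text{-a.e.},\qquad
\|\zeta_k*(\kappa\varrho_N)-\kappa\varrho_N\|_{L^1(\lambda_N)}\leq\varepsilon_k
\end{equation}
for all $k\geq k_0$ and $N\in\N$. The next lemma is the only place where Condition~\ref{cond:main}\,(i) is used.

\begin{lem}\label{lem:adjoint}
Fix $\kappa\in\U$ and $k\in\N$. For $N\in\overline\N$ the operator
\[
A_N:L^2(\lambda_N)\to L^2(\kappa\mu_N;\R^{1+d}),\qquad A_Nv:=(D\zeta_k)*v,
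\]
is bounded, and:
\begin{enumerate}
\item $A_\infty^*F=0$ for every $F\in\Gamma_\kappa^\perp$.
\item $\|A_N^*\psi\|_{\lambda_N}\to\|A_\infty^*\psi\|_{\lambda_\infty}$ for every $\psi\in\C^{1+d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Boundedness follows from $|A_Nv(s,x)|\leq\|D\zeta_k\|_{\de x}\,\|v(s,\cdot)\|_{\de x}$, since $m_s^N$ is a probability measure. If $v\in\C$, then $\zeta_k*v\in\C$ and $A_\infty v=D(\zeta_k*v)\in\Gamma_\kappa$. As $\C$ is dense in $L^2(\lambda_\infty)$, this proves (i).

For (ii) put $h_y(s,x):=\kappa(s,x)\,\psi(s,x)\cdot D\zeta_k(x-y)$. By Fubini's theorem, $A_N^*\psi(s,y)=\int h_y(s,\cdot)\de m_s^N$, and hence
\[
\|A_N^*\psi\|_{\lambda_N}^2=\int_{\R^d}\int_S\Big|\int_{\R^d}h_y(s,\cdot)\de m_s^N\Big|^2\de\nu_N(s)\de y .
\]
The functions $h_y\in\cb(E)$ are uniformly bounded and vanish for large $|y|$. Apply Condition~\ref{cond:main}\,(i) for each $y$, and then dominated convergence.
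\end{proof}

\begin{thm}\label{thm:main}
Under Conditions~\ref{cond:hamza} and~\ref{cond:main}, $(\E^N,\dom(\E^N))$ converges to $(\E,\dmin(\E))$ in the sense of Mosco. Moreover, along any subsequence,
\begin{equation}\label{eqn:graph}
u_N\in\dom(\E^N),\quad Du_N\rightharpoonup(u,G)\qquad\Longrightarrow\qquad u\in\dmin(\E),\quad\nabla u=G .
\end{equation}
\end{thm}

\begin{proof}
We start with \eqref{eqn:graph}. Changing $Du_N$ by at most $1/N$ in $L^2(\mu_N)$, we may assume $u_N\in\mathcal L$. Put $W:=(u,G)$ and $M:=\sup_N(1+\|Du_N\|_{\mu_N}^2)^{1/2}$. Fix $\kappa\in\U$ and $F\in\Gamma_\kappa^\perp$. We claim that $\langle W,F\rangle_{\kappa\mu}=0$.

Let $\phi,\psi\in\C^{1+d}$, $L:=L(\phi)$ and $k>\max(k_0,L)$. The truncations $v_N:=\max(-t_k,\min(u_N,t_k))$ satisfy $\|v_N\|_{\lambda_N}\leq\|t_k\|_{\de x}$ and $A_Nv_N=\zeta_k*Dv_N$. We split
\[
\langle Du_N,\phi\rangle_{\kappa\mu_N}
=\langle Du_N-A_Nv_N,\phi\rangle_{\kappa\mu_N}
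+\langle A_Nv_N,\phi-\psi\rangle_{\kappa\mu_N}
+\langle v_N,A_N^*\psi\rangle_{\lambda_N}
\]
and let $N\to\infty$. Since $\kappa$ is continuous, the left-hand side tends to $\langle W,\phi\rangle_{\kappa\mu}$, and $\|\phi-\psi\|_{\kappa\mu_N}\to\|\phi-\psi\|_{\kappa\mu}$. By \eqref{eqn:mollcond}, Lemma~\ref{lem:est} applies to the first two terms on the right. Lemma~\ref{lem:adjoint}\,(ii) applies to the third. We obtain
\begin{equation}\label{eqn:key}
\begin{aligned}
|\langle W,\phi\rangle_{\kappa\mu}|\leq{}& LM\Big(\frac{2M}{k-L}+\frac Ck+\sqrt{C\varepsilon_k}\Big)\\
&+\sqrt C\,M\,\|\phi-\psi\|_{\kappa\mu}+\|t_k\|_{\de x}\,\|A_\infty^*\psi\|_{\lambda_\infty}.
\end{aligned}
\end{equation}
The test fields are dense in $L^2(\kappa\mu;\R^{1+d})$. First let $\psi\to F$, keeping $k$ and $\phi$ fixed. The last term disappears by Lemma~\ref{lem:adjoint}\,(i). Then let $k\to\infty$, which leaves
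\[
|\langle W,\phi\rangle_{\kappa\mu}|\leq\sqrt C\,M\,\|\phi-F\|_{\kappa\mu}.
\]
Letting $\phi\to F$ proves the claim.

Thus $W\in\Gamma_\kappa$ for every $\kappa\in\U$. This means that $u\in\dmin(\E^{\infty,\kappa})$ with gradient $G$, and in particular $\E^{\infty,\kappa}(u)\leq\|G\|_\mu^2$. By \eqref{eqn:domain} we have $u\in\dmin(\E)$. Test functions which approximate $u$ in $\dom(\E)$ also do so in $\dom(\E^{\infty,\kappa})$, so $\nabla u=G$ holds $\mu$-a.e.\ on $\{\kappa>0\}$. These countably many sets cover $E$ up to a $\mu$-nullset, and \eqref{eqn:graph} follows.

For (M1), let $u_N\rightharpoonup u$ with $\liminf_N\E^N(u_N)<\infty$. By Lemma~\ref{lem:basic}\,(i) there is a subsequence which realises the lower limit and along which $\nabla u_N\rightharpoonup G$. Then \eqref{eqn:graph} gives $u\in\dmin(\E)$ and
\[
\E(u)=\|G\|_\mu^2\leq\liminf_N\E^N(u_N).
\]
Finally, $|\nabla\phi|^2\in\cb(E)$ for $\phi\in\C$, so $\E^N(\phi)\to\E(\phi)$. Lemma~\ref{lem:basic}\,(ii) yields (M2).
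\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item The theorem remains true with \eqref{eqn:mollcond} in place of \eqref{eqn:latticecond}, since nothing else about \eqref{eqn:latticecond} was used. For example, let $d=1$ and let $\kappa\in C^1_{\mathrm c}(\R;[0,1])$ depend on $x$ only. Suppose that on each bounded interval the densities $\varrho_N(s,\cdot)$ lie between positive constants and have bounded variation, uniformly in $N$ and $s$. Then \eqref{eqn:mollcond} holds, because $\|\zeta_k*g-g\|_{L^1(\de x)}$ is at most $1/k$ times the variation of $g$.
\item If $\U$ is not directed upwards, $\sup_{\kappa\in\U}\E^{\infty,\kappa}(u)$ can be smaller than $\E(u)$. This is why we identify the gradient on each set $\{\kappa>0\}$, instead of bounding the energies $\E^{\infty,\kappa}(u)$ one at a time.
\end{enumerate}
\end{rem}

\section{Application to infinite-dimensional problems}\label{sec:appl}

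Let $E$ be a separable Fr\'echet space, and let $H$ be a separable Hilbert space which is continuously and densely embedded in $E$. Let $\mu_N\to\mu$ be as in Section~\ref{sec:term}. A cylinder function is a function $u=f(l_1,\dots,l_n)$ with $f\in\cb^\infty(\R^n)$ and $l_1,\dots,l_n\in E'$. Its gradient along $H$ is denoted by $\nabla u\in\cb(E;H)$.

Let $K_1,K_2,\dots$ be finite, linearly independent subsets of $H$ whose union is total in $H$. For each $j$ choose a closed complement $S_j$ of $\operatorname{span}K_j$ in $E$. The coordinates with respect to $K_j$ identify $E$ with $S_j\times\R^{|K_j|}$. We assume that Conditions~\ref{cond:hamza} and~\ref{cond:main} hold under each of these identifications. The resulting forms are denoted by $\E^N_j$, and the components of their gradients by $\partial_\xi$, $\xi\in K_j$.

Cylinder functions satisfy $\partial_\xi u=\langle\nabla u,\xi\rangle_H$. Since $\bigcup_jK_j$ is total, the form $\|\nabla u\|_{\mu_N}^2$ is therefore well defined and closable on cylinder functions. In this section $\E^N$, $N\in\overline\N$, denotes its closure. We have $\dom(\E^N)\subseteq\dom(\E_j^N)$, and the identity for $\partial_\xi u$ extends to $\dom(\E^N)$.

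\begin{cor}\label{cor:frechet}
Suppose that $\dom(\E^\infty)$ contains every $u\in\bigcap_j\dom(\E^\infty_j)$ for which there is $G\in L^2(\mu;H)$ with $\partial_\xi u=\langle G,\xi\rangle_H$ for all $j$ and $\xi\in K_j$. Then $\E^N$ converges to $\E^\infty$ in the sense of Mosco.
\end{cor}

\begin{proof}
Lemma~\ref{lem:basic}\,(ii), applied to the cylinder functions, gives (M2). For (M1), let $u_N\rightharpoonup u$ with $\liminf_N\E^N(u_N)<\infty$. Pass to a subsequence which realises the lower limit and along which $\nabla u_N\rightharpoonup G\in L^2(\mu;H)$. By \eqref{eqn:graph}, $u\in\dom(\E_j^\infty)$ and $\partial_\xi u=\langle G,\xi\rangle_H$ for all $j$ and $\xi\in K_j$. Hence $u\in\dom(\E^\infty)$, and $\nabla u=G$ by totality. Lemma~\ref{lem:basic}\,(i) concludes the proof.
\end{proof}

In the first case of \cite[Theorem 4.2]{GW}, the $K_j$ are singletons forming an orthonormal basis, and $\dom(\E^\infty)$ is assumed to equal $\{u\mid\sum_j\E_j^\infty(u)<\infty\}$. In the second case, $\sup_j\sum_{\xi\in K_j}\langle h,\xi\rangle_H^2=|h|_H^2$ for all $h\in H$, and $\dom(\E^\infty)$ is assumed to equal $\{u\mid\sup_j\E_j^\infty(u)<\infty\}$. For $u$ and $G$ as in Corollary~\ref{cor:frechet}, the sum, respectively the supremum, is at most $\|G\|_\mu^2$. So the corollary covers both cases.

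\begin{thebibliography}{99}

\bibitem{AR} S.~Albeverio and M.~R\"ockner, Classical Dirichlet forms on topological vector spaces: closability and a Cameron-Martin formula, \emph{J. Funct. Anal.} 88 (1990), 395--436.

\bibitem{ASZ} L.~Ambrosio, G.~Savar\'e and L.~Zambotti, Existence and stability for Fokker-Planck equations with log-concave reference measure, \emph{Probab. Theory Relat. Fields} 145 (2009), 517--564.

\bibitem{BZ} S.~K.~Bounebache and L.~Zambotti, A skew stochastic heat equation, \emph{J. Theoret. Probab.} 27 (2014), 168--201.

\bibitem{GOS} B.~Gess, F.~Otto and M.~Sauerbrey, Dirichlet form approach to stochastic thin-film equations, preprint (2026), arXiv:2610.42086.

\bibitem{GW} M.~Grothaus and S.~Wittmann, Mosco convergence of gradient forms with non-convex interaction potential, \emph{Integr. Equ. Oper. Theory} 96 (2024), article 29; arXiv:2105.05140.

\bibitem{GW2} M.~Grothaus and S.~Wittmann, Mosco convergence of gradient forms with non-convex potentials II, \emph{Potential Anal.} (2025), doi:10.1007/s11118-025-10216-1.

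\bibitem{Kil} T.~Kilpel\"ainen, Weighted Sobolev spaces and capacity, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 19 (1994), 95--113.

\bibitem{Kol05} A.~V.~Kolesnikov, Convergence of Dirichlet forms with changing speed measures on $\R^d$, \emph{Forum Math.} 17 (2005), 225--259.

\bibitem{Kol06} A.~V.~Kolesnikov, Mosco convergence of Dirichlet forms in infinite dimensions with changing reference measures, \emph{J. Funct. Anal.} 230 (2006), 382--418.

\bibitem{KS} K.~Kuwae and T.~Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{mosco} U.~Mosco, Composite media and asymptotic Dirichlet forms, \emph{J. Funct. Anal.} 123 (1994), 368--421.

\bibitem{Pug} O.~V.~Pugachev, On Mosco convergence of diffusion Dirichlet forms, \emph{Theory Probab. Appl.} 53 (2009), 242--255.

\bibitem{Toe} J.~M.~T\"olle, Convergence of non-symmetric forms with changing reference measures, preprint (2026), arXiv:2611.00975.

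\bibitem{Wit} S.~Wittmann, \emph{Large scale asymptotics for Markov processes in the analytic framework of Mosco-Kuwae-Shioya}, doctoral thesis, Kaiserslautern, 2023.

\bibitem{Zh98} V.~V.~Zhikov, Weighted Sobolev spaces, \emph{Sb. Math.} 189 (1998), 1139--1170.

\bibitem{Zh00} V.~V.~Zhikov, On an extension of the method of two-scale convergence and its applications, \emph{Sb. Math.} 191 (2000), 973--1014.

\end{thebibliography}

\end{document}
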